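\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\s}{\mathfrak s}
\newcommand{\Us}{\mathsf U\mathfrak s}
\newcommand{\pw}{{\bf w}}
\newcommand{\CB}{\mathcal B}
\newcommand{\CK}{\mathcal K}
\newcommand{\CS}{\mathcal S}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Universal Deformation Formulae, Toeplitz Operators and Arbitrary Symplectic Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

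\begin{document}
\maketitle

\begin{abstract}
Using Toeplitz operators in twisted crossed products, we show that every connected Lie group with a left-invariant Poisson structure has a strict universal deformation, and we quantize all its actions on $C^*$-algebras. On a simply connected symplectic Lie group the deformation is a Hilbert algebra structure on $L^2$. We also prove that the stronger formulae of Rieffel and of Bieliavsky and Gayral, which preserve smooth vectors, have no analogue for two solvable groups of dimension four.
\end{abstract}

\section{Introduction}

Let $G$ be a connected Lie group with a left-invariant Poisson bivector $\pw$. As in \cite{BBM}, the pair $(G,\pw)$ is called {\bf pre-symplectic}, and {\bf symplectic} if $\pw$ is non-degenerate. Suppose that the left translations act by automorphisms on an associative algebra $(\A,\star)$ of functions on $G$. For a function $u$ on a right $G$-space $M$, put $u^x(g):=u(xg)$. The functions $u$ with $u^x\in\A$ for all $x$ form an associative algebra under
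\begin{equation}\label{UDF}
u\star v(x):=(u^x\star v^x)(e).
\end{equation}
This is the {\bf universal deformation formula} ({\bf UDF}) defined by $(\A,\star)$.

\begin{dfn}
A {\bf strict universal deformation} of $(G,\pw)$ is a family $(\A_\hbar,\star_\hbar)$, $0<\hbar\le\hbar_0$, of such algebras, with $C_c^\infty(G)\subset\A_\hbar\subset C^\infty(G)$, for which
\begin{equation}\label{STAR}
u\star_\hbar v\sim uv+\frac{\hbar}{2i}\{u,v\}+\sum_{k\ge2}\hbar^kC_k(u,v)\qquad(u,v\in C_c^\infty(G))
\end{equation}
in $C^\infty(G)$, the right-hand side being a left-invariant formal star product.
\end{dfn}

\noindent Left-invariant formal star products always exist, by Drinfeld \cite{Dr}. Strict ones have been constructed class by class. Rieffel \cite{R1} treated Abelian groups and asked for non-Abelian analogues \cite{R2}. For nilpotent groups one has Pedersen's Weyl calculus \cite{Pe}. Bieliavsky, Bonneau and Maeda \cite{BBM} obtained invariant Hilbert algebras on elementary solvable symplectic groups, which are metabelian and exact, under a geodesic convexity hypothesis. They passed from these to certain split extensions.

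\noindent Bieliavsky and Gayral \cite{BG} extended Rieffel's theory to negatively curved K\"ahlerian groups: for every action on a $C^*$-algebra, their formula makes the smooth vectors into a new pre-$C^*$-algebra. See \cite{Bi} for a recent account. With Neshveyev and Tuset, they built invariant products on $L^2(G)$ when the group von Neumann algebra is a type I factor, with explicit formulae for affine groups and many Frobenius seaweeds \cite{BGNT1,BGNT2}. Convergence of formal twists is studied in \cite{EHW}.

\vspace{3mm}

\noindent We prove three kinds of results. The first is a functorial, completely positive quantization of every action of every pre-symplectic Lie group on a $C^*$-algebra, with a product expansion to all orders (Theorem \ref{CSTAR}). The higher orders matter, because the first-order conditions can be met even without the Jacobi identity \cite{Li,CT}. The method is Berezin--Toeplitz quantization \cite{BMS,MM}, carried out with non-commutative coefficients. For functions on the symplectic group itself, the expansion is essentially a case of Kordyukov's theorem \cite{Ko}. The use of a central extension goes back to \cite{Dr}, and that of crossed products to \cite{Ka}.

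\noindent The second removes all structural hypotheses from the existence theorems of \cite{BBM}. On {\sl every} simply connected symplectic Lie group $S$, the space $L^2(S)$ carries a left-invariant Hilbert algebra structure satisfying (\ref{STAR}) (Theorem \ref{HILB}). Moreover, {\sl every} pre-symplectic Lie group has a strict universal deformation (Theorem \ref{ALL}). These products involve choices, and we do not claim that they have three-point kernels of WKB type, as those of \cite{BBM,BG} do.

\noindent The strongest statement one could hope for is that the theorem of Rieffel and Bieliavsky--Gayral holds for all symplectic Lie groups. Our last result is that this is false (Theorem \ref{NOGO}). It fails for a unimodular completely solvable group. It also fails for an elementary solvable group which does not satisfy the convexity hypothesis of \cite{BBM}.

\section{General facts about symplectic Lie groups}

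We assume $\pw\neq0$. The bivector $\pw_e$ is a non-degenerate element of $\bigwedge^2\s$ for some Lie subalgebra $\s$, and its inverse $\omega$ is a two-cocycle on $\s$ \cite{Dr,BBM}. Let $S$ be the simply connected group with Lie algebra $\s$. Every action of $G$ gives an action of $S$.

Fix a symplectic basis $X_1,\dots,X_{2n}$ of $\s$, declare it orthonormal, and write $X=\sum x_jX_j$. Thus $(w^{jk})=(\omega_{jk})^{-1}=-(\omega_{jk})$. In exponential coordinates, the left Haar measure is $j(X)\dd X$ with $j(0)=1$. The modular function is $\Delta$, and $\Us$ is the complex enveloping algebra.

Actions $\alpha$ on $C^*$-algebras $A$ are strongly continuous. On the space $A^\infty$ of $S$-smooth vectors we set $\{a,b\}:=\sum w^{jk}(X_ja)(X_kb)$. On functions on $G$ or $S$, $\alpha$ is right translation, so that $\Us$ acts by left-invariant operators.

The terms of an asymptotic expansion will sometimes depend on $\hbar$ and be of size $O(\hbar^{-r})$, with $r$ fixed. The sign $\sim$ then means that the remainder after $N$ terms is $O(\hbar^{N-r})$. Such a fixed loss disappears when the terms do not depend on $\hbar$.

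\subsection{Twisted crossed products}

The cocycle $\omega$ defines a central extension of $S$ by $\R$. Choose a smooth section which is given by the exponential maps near $e$, and let $c:S\times S\to\R$ be its cocycle. After shifting the section by $-\frac12c(x,x^{-1})$, we have
\begin{gather*}
c(x,y)+c(xy,z)=c(y,z)+c(x,yz),\qquad c(x,e)=c(x,x^{-1})=0,\\
c(\exp X,\exp Y)=\tfrac12\omega(X,Y)+O\big((|X|+|Y|)^3\big).
\end{gather*}
For $\hbar>0$, the space $C_c(S,A)$ is a $*$-algebra for
$$
\phi*\psi(z)=\int_S\phi(g)\,\alpha_g(\psi(g^{-1}z))\,e^{\frac i\hbar c(g,g^{-1}z)}\dd g,\qquad
\phi^*(z)=\Delta(z)^{-1}\alpha_z(\phi(z^{-1}))^*.
$$
Each $a\in A$ is a multiplier: $(a\phi)(g)=a\phi(g)$ and $(\phi a)(g)=\phi(g)\alpha_g(a)$. If $A\subset B(H)$, this algebra acts on $L^2(S,H)$ by
\begin{equation}\label{REG}
(\phi\xi)(x)=\int_S\Delta(g)^{1/2}e^{\frac i\hbar c(x,g)}\alpha_x(\phi(g))\,\xi(xg)\dd g,\qquad(a\xi)(x)=\alpha_x(a)\xi(x).
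\end{equation}
The operator norm is at most the $L^1$-norm. The completion is the reduced {\bf twisted crossed product} $A\rtimes_\hbar S$.

\subsection{The regular representation}

\begin{lem}\label{MULT}
Assume that $S$ is not Abelian, and let $\lambda$ be its left regular representation. Any two separable orthogonal representations of $S$ whose complexifications are non-zero multiples of $\lambda$ are equivalent.
\end{lem}
\Pf Suppose that $\lambda(S)''$ has a normal tracial state $\tau$. The function $g\mapsto\tau(\lambda_g)$ is continuous, invariant under conjugation, and vanishes at infinity. So $e$ has a compact conjugation-invariant neighbourhood. A connected group with this property is unimodular, and its commutator subgroup is relatively compact \cite{Iw}. A unimodular symplectic Lie group is solvable \cite[Theorem 11]{Chu}, and a simply connected solvable group has no non-trivial compact subgroup. Hence $S$ is Abelian, a contradiction.

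Thus $\lambda(S)''$ is properly infinite. So is its commutant, which is anti-isomorphic to it. Therefore all non-zero countable multiples of $\lambda$ are equivalent.

Let $U$ be a unitary equivalence between the two complexifications, and $\bar U$ its complex conjugate. Choose $\theta$ such that $-e^{2i\theta}$ is not one of the countably many eigenvalues of $U^*\bar U$. The real intertwiner $e^{i\theta}U+e^{-i\theta}\bar U$ is injective with dense range, and its polar part is the required equivalence. \EPf

\section{Toeplitz operators and strict quantization of actions}

\subsection{A symbol calculus}

Adjoining a unit if necessary, we take $A$ unital. Put $\epsilon=\sqrt\hbar$, and let $\CS$ be the Schwartz space of $\s$. Fix a real even cut-off function $\zeta$ on $\s$, with small support and equal to $1$ near $0$. For $f$ in the algebraic tensor product $\CS\otimes A^\infty$, define $[f]\in C_c^\infty(S,A)$, supported near $e$, by
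$$
[f](\exp X):=\epsilon^{-2n}j(X)^{-1}\zeta(X)f(X/\epsilon).
$$
For scalar $f$ one has $[f]^*=[f^*]$, where $f^*(X)=\overline{f(-X)}$.

\begin{dfn}
A family $\phi_\hbar\in C_c(S,A)$, supported in a fixed compact set, has {\bf symbol} $\sum\epsilon^kf_k\in(\CS\otimes A^\infty)[[\epsilon]]$ if
$$
\sup_S\Big\|\phi_\hbar-\sum_{k<K}\epsilon^k[f_k]\Big\|=O(\epsilon^{K-2n})\quad\mbox{for every }K.
$$
A symbol is {\bf even} if it is fixed by the parity $(\epsilon,X)\mapsto(-\epsilon,-X)$.
\end{dfn}
Evaluation at $\exp\epsilon X$ shows that the symbol is unique.

\begin{lem}\label{CALC}
If $\phi_\hbar$ and $\psi_\hbar$ have symbols, so does $\phi_\hbar*\psi_\hbar$. This defines an associative product of symbols, of which the parity is an automorphism. Each coefficient of $(f_1\otimes a)(f_2\otimes b)$ is a finite sum of terms $f\otimes a\,Db$, with $f\in\CS$ and $D\in\Us$ independent of $A$, $a$ and $b$. The leading coefficient is $(f_1\times f_2)\otimes ab$, where
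$$
f_1\times f_2(Z)=\int f_1(X)f_2(Z-X)e^{\frac i2\omega(X,Z)}\dd X.
$$
\end{lem}
\Pf The measure $[f_1\otimes a]*[f_2\otimes b](z)\dd z$ is the image of
$$
\zeta(\epsilon X)\zeta(\epsilon Y)f_1(X)f_2(Y)\,a\,\alpha_{\exp\epsilon X}(b)\,e^{i\epsilon^{-2}c(\exp\epsilon X,\exp\epsilon Y)}\dd X\dd Y
$$
under $(X,Y)\mapsto\exp\epsilon X\exp\epsilon Y=:\exp\epsilon Z$. Take $(X,Z)$ as variables. On the support of the cut-offs, $Y$, the Jacobian and the phase are smooth in $(\epsilon,X,Z)$. At $\epsilon=0$ they equal $Z-X$, $1$ and $\frac12\omega(X,Z)$. Their $\epsilon$-derivatives are polynomially bounded in $(X,Z)$, uniformly in $\epsilon$, and are polynomials at $\epsilon=0$. Moreover, $|X|+|Z|$ is comparable to $|X|+|Y|$ there.

Hence every $\epsilon$-derivative of the density decreases rapidly in $(X,Z)$, uniformly in $\epsilon$. Taylor's formula and integration in $X$ give a symbol of the stated form. The density is unchanged if the signs of $\epsilon,X,Z$ and of the arguments of $f_1,f_2$ are all reversed, which proves the claim about parity. Finally, remainders contribute arbitrarily high powers of $\epsilon$, since $\sup\|\phi*\psi\|\le C\sup\|\phi\|\sup\|\psi\|$ for supports in a fixed compact set. \EPf

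We recall the Schr\"odinger representation $W(X)=\exp(i\sum x_jR_j)$, where $[R_j,R_k]=-i\omega_{jk}$. The map $f\mapsto W(f)=\int f(X)W(X)\dd X$ is a faithful $*$-representation of $(\CS,\times)$. It sends
$$
p_0(X):=(2\pi)^{-n}e^{-|X|^2/4}
$$
to the rank-one projection $\Pi$ onto the ground state. In particular, $p_0\times\CS\times p_0=\C p_0$.

\begin{lem}\label{PROJ}
There is a family $E=E_\hbar\in C_c^\infty(S)$, self-adjoint and continuous in $\hbar$, whose symbol $p=p_0+\epsilon p_1+\cdots$ is even and idempotent.
\end{lem}
\Pf Start from $p_0$ and iterate $q\mapsto3q^2-2q^3$ in the algebra of scalar symbols. Each step doubles the $\epsilon$-adic order of $q^2-q$. The limit $p$ is an even self-adjoint idempotent. Now take a Borel sum $E=\sum_k\eta(\epsilon/\epsilon_k)\epsilon^k[p_k]$, where $\eta$ is a real cut-off function and $\epsilon_k\to0$ fast enough. \EPf

We set $t(a):=E*(aE)$. An element $D\otimes D'$ of $\Us\otimes\Us$ acts on $(a,b)$ as $(Da)(D'b)$.

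\begin{prop}\label{TOEP}
There are $F_k\in\Us\otimes\Us$, independent of $A$, such that $a\bullet b:=\sum\hbar^kF_k(a,b)$ is associative with unit $1$, and
$$
t(a)*t(b)\sim\sum_k\hbar^kt(F_k(a,b))\qquad(a,b\in A^\infty)
$$
uniformly on $S$. One has $F_0(a,b)=ab$ and $F_1(a,b)=\frac1{2i}\{a,b\}-\frac12\sum_j(X_ja)(X_jb)$.
\end{prop}
\Pf The symbol of $t(a)$ is $pap=p_0\otimes a+O(\epsilon)$. Let $f=pfp$ be a symbol with lowest term $\epsilon^kf_k$. Then $f_k=p_0\times f_k\times p_0=p_0\otimes a_k$, where $a_k=f_k(0)/p_0(0)$. Subtracting $\epsilon^kpa_kp$ and iterating, we see that $a\mapsto pap$ is a bijection from $A^\infty[[\epsilon]]$ onto the algebra of all such $f$. Define $\bullet$ by transporting the product. By Lemma \ref{CALC} and the Leibniz rule, its coefficients are universal elements of $\Us\otimes\Us$. Since $p$ is even, only even powers of $\epsilon$ occur.

To find $F_1$, note that $[p,a]=\epsilon\sum x_jp_0\otimes X_ja+O(\epsilon^2)$. Hence
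\begin{align*}
papbp-pabp&=[p,a](1-p)[p,b]\\
&=\epsilon^2\sum_{j,k}(x_jp_0)\times(1-p_0)\times(x_kp_0)\otimes(X_ja)(X_kb)+O(\epsilon^3).
\end{align*}
Put $R^j=\sum_k\omega_{jk}R_k$. Then $[W(X),R^j]=x_jW(X)$, $[R^j,R^k]=iw^{jk}$ and $\Pi R^j\Pi=0$. So $W$ sends the scalar factor above to
$$
[\Pi,R^j](1-\Pi)[\Pi,R^k]=-\Pi R^jR^k\Pi=-\tfrac12(\delta_{jk}+iw^{jk})\Pi.
$$
\EPf

\subsection{Quantization of $C^*$-algebras}

We have $\|E*E-E\|=O(\hbar^\infty)$ in $\C\rtimes_\hbar S$. So, for $\hbar$ below some $\hbar_0$ independent of $A$, the spectrum of $E$ avoids $[\frac14,\frac34]$. The spectral projection $P=1_{[1/2,\infty)}(E)$ then satisfies $\|P-E\|=O(\hbar^\infty)$. Define the {\bf Toeplitz operators}
$$
T_\hbar(a):=PaP\in A\rtimes_\hbar S\qquad(a\in A),
$$
and let $A_\hbar$ be the $C^*$-algebra which they generate.

\begin{thm}\label{CSTAR}
Let any pre-symplectic Lie group act on any $C^*$-algebra $A$.
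\begin{enumerate}
\item[(i)] The map $T_\hbar:A\to A_\hbar$ is a completely positive contraction, unital if $A$ is unital, and natural for equivariant $*$-homomorphisms.
\item[(ii)] For $a\in A$, the function $\hbar\mapsto\|T_\hbar(a)\|$ is continuous and tends to $\|a\|$ at $0$.
\item[(iii)] For $a,b\in A^\infty$ and every $N$,
$$
\Big\|T_\hbar(a)T_\hbar(b)-\sum_{k<N}\hbar^kT_\hbar(F_k(a,b))\Big\|=O(\hbar^N).
$$
\end{enumerate}
\end{thm}
\Pf Item (i) is clear. Item (iii) follows from Proposition \ref{TOEP}, since $T_\hbar(a)-t(a)=O(\hbar^\infty)$.

For scalar $\phi$, put $\check\phi(x)=\Delta(x)^{-1/2}\phi(x^{-1})$. In the representation (\ref{REG}) on $L^2(S)$ we have $E\check E=(E*E)\check{}$. So the unit vector $\psi=\check E/\|E\|_2$ satisfies $P\psi=\psi+O(\hbar^\infty)$. The compression of $T_\hbar(a)$ to $\psi\otimes H$ is therefore $\int|\psi(x)|^2\alpha_x(a)\dd x+O(\hbar^\infty)$. This tends to $a$, because $|\psi|^2$ concentrates at $e$. Hence $\|T_\hbar(a)\|\to\|a\|$.

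Continuity at $\hbar>0$ follows from general results. After tensoring with the compact operators, the algebras $A\rtimes_\hbar S$ become the reduced crossed products of a fibrewise action on a trivial $C^*$-bundle \cite{PR}. Such crossed products form a continuous bundle when the group is exact, and connected groups are exact \cite{KW}. The projections $P$ are obtained from $E$ by continuous functional calculus. \EPf

\subsection{The Berezin transform}

Put $Q=E*E$ and $\kappa=\int\Delta|Q|^2$. The {\bf Berezin transform} is the contraction of $A$ given by
$$
Ba:=\kappa^{-1}\big(Q*(aQ)\big)(e)=\kappa^{-1}\int_S\Delta(g)|Q(g)|^2\alpha_g(a)\dd g.
$$

\begin{lem}\label{BER}
One has $\kappa=(2\pi\hbar)^{-n}(1+O(\hbar))$. Uniformly on bounded subsets of $A^\infty$, the operator $B$ has an expansion $\hat B=1+\hbar B_1+\cdots\in\Us[[\hbar]]$. For any series $\hat D=1+\frac\hbar2B_1+\cdots\in\Us[[\hbar]]$ with $\hat D1=1$, the formula
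\begin{equation}\label{GAUGE}
u\star_{\hat D}v:=\hat D(\hat D^{-1}u\bullet\hat D^{-1}v)
\end{equation}
defines a star product of the form (\ref{STAR}).
\end{lem}
\Pf Since $Q$ has symbol $p$, the expansion of $\kappa Ba$ is the Taylor expansion of
$$
\epsilon^{-2n}\int\Delta(\exp\epsilon X)\,j(\epsilon X)^{-1}|p(X)|^2\alpha_{\exp\epsilon X}(a)\dd X .
$$
It is even in $\epsilon$, and $(2\pi)^np_0^2$ is the standard Gaussian density. This gives the first two assertions, with $B_1\in\frac12\sum X_j^2+\s$. The first-order term of (\ref{GAUGE}) is therefore $F_1(u,v)+\frac12\sum(X_ju)(X_jv)=\frac1{2i}\{u,v\}$. \EPf

\section{Universal Deformation Formulae}

Toeplitz operators are closed under products only asymptotically. We now modify $t$, without changing the asymptotics, so as to obtain exact products of functions.

\subsection{Symplectic Lie groups}

Let $\CK=L^2(S\times S)$, with the operations
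$$
k\circ k'(x,z)=\int_Sk(x,y)\,k'(y,z)\,e^{\frac i\hbar c(x^{-1}y,\,y^{-1}z)}\dd y,\qquad k^*(x,y)=\overline{k(y,x)}.
$$
Sending $k$ to the operator with kernel $k(x,y)e^{\frac i\hbar c(x,x^{-1}y)}$ identifies $\CK$ with the Hilbert--Schmidt operators on $L^2(S)$. Diagonal left translations are automorphisms of $\CK$. A linear map $L^2(S)\to\CK$ is called {\bf admissible} if it intertwines the left translations and sends real functions to self-adjoint elements.

\begin{lem}\label{DIL}
Assume that $S$ is not Abelian. Let $J_\hbar:L^2(S)\to\CK$ be a norm continuous family of admissible contractions. Then there is a strongly continuous family of admissible unitaries $U_\hbar$ such that
$$
\|U_\hbar u-J_\hbar u\|^2\le\|u\|^2-\|J_\hbar u\|^2+O(\hbar^\infty)\qquad(u\in C_c^\infty(S)).
$$
\end{lem}
\Pf We work with real functions and self-adjoint kernels, and complexify at the end. In the variables $(x,x^{-1}y)$, the representation on $\CK$ is a multiple of $\lambda$. By Lemma \ref{MULT}, we may identify both real spaces with $L^2(\R_+)\otimes L^2(S,\R)$, independently of $\hbar$.

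For $r>0$, split $\R_+$ into $[0,r]$, $[r,2r]$ and $[2r,\infty)$, and identify the first two intervals by translation. Let $\pi_r$ be the projection onto the first piece and put $K=\pi_rJ_\hbar\pi_r$. The Halmos dilation \cite{Ha}
$$
U=\begin{pmatrix}K&(1-KK^*)^{1/2}\\(1-K^*K)^{1/2}&-K^*\end{pmatrix}\oplus1
$$
is orthogonal, equivariant and strongly continuous in $(r,\hbar)$, and $\pi_rU\pi_r=K$. For $\|u\|\le1$, put $\delta=\|(1-\pi_r)u\|+\|(1-\pi_r)J_\hbar u\|$. Then $\langle Uu,J_\hbar u\rangle\ge\|J_\hbar u\|^2-2\delta$, so
$$
\|Uu-J_\hbar u\|^2\le\|u\|^2-\|J_\hbar u\|^2+4\delta.
$$
Let $\mathcal C_\hbar$ be the set of functions supported in the ball of radius $1/\hbar$ whose $C^1$- and $L^2$-norms are at most $1$. It is relatively compact in $L^2$. Hence $\delta\to0$ as $r\to\infty$, uniformly for $u\in\mathcal C_\hbar$ and locally uniformly in $\hbar$. Choose a continuous function $r(\hbar)$ such that $\delta\le e^{-1/\hbar}$ on $\mathcal C_\hbar$. This suffices, since a fixed non-zero multiple of any test function lies in $\mathcal C_\hbar$ for all small $\hbar$. \EPf

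\begin{thm}\label{HILB}
Let $S$ be any simply connected symplectic Lie group, of dimension $2n$. There are left-invariant associative products $\star_\hbar$ on $L^2(S)$, strongly continuous in $\hbar$, with the following properties.
\begin{enumerate}
\item[(i)] With complex conjugation and its usual scalar product, $(L^2(S),\star_\hbar)$ is a Hilbert algebra, isomorphic to the algebra of Hilbert--Schmidt operators. One has $\|u\star_\hbar v\|_2\le C\hbar^{-n/2}\|u\|_2\|v\|_2$.
\item[(ii)] An expansion (\ref{STAR}) holds in $L^2(S)$ and in $C^\infty(S)$.
\item[(iii)] The $C^*$-norm of $u\in C_c^\infty(S)$ tends to $\sup|u|$ as $\hbar\to0$.
\end{enumerate}
In particular, the smooth vectors of the left regular representation form a strict universal deformation of $S$.
\end{thm}
\Pf If $S$ is Abelian, take the Moyal product. Otherwise let $A=C_0(S)$. The map
$$
\phi\mapsto k_\phi,\qquad k_\phi(x,y)=\Delta(x^{-1}y)^{1/2}\phi(x^{-1}y)(x),
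$$
is a $*$-homomorphism $C_c(S\times S)\to\CK$, and we use it to regard $t(u)$ as an element of $\CK$. In terms of operators on $L^2(S)$,
$$
\langle t(u),t(v)\rangle={\rm Tr}(uQ\bar vQ)=\iint|k_Q(x,y)|^2u(y)\overline{v(x)}\dd x\dd y=\kappa\langle Bu,v\rangle.
$$
The kernel $\kappa^{-1}|k_Q|^2$ is symmetric, and its rows have integral $1$. So $0\le B\le1$ on $L^2(S)$, and $t$ extends to an admissible map with $t^*t=\kappa B$. It is norm continuous in $\hbar$, because $E_\hbar$ is continuous in $\hbar$ and has compact support.

Put $\vartheta(s)=\min(s^{-1/2},\sqrt2)$ and $J_\hbar=\kappa^{-1/2}t\,\vartheta(B)$. Then $J_\hbar^*J_\hbar=\min(1,2B)$, so Lemma \ref{DIL} provides unitaries $U_\hbar$. Define
$$
\Op:=\kappa^{1/2}U_\hbar,\qquad u\star_\hbar v:=\Op^{-1}(\Op u\circ\Op v).
$$
Invariance, continuity and (i) follow at once.

Let $u,v\in C_c^\infty(S)$. For test functions, each remainder in Proposition \ref{TOEP} and Lemma \ref{BER} has its support in a fixed compact set. These expansions therefore hold in $L^2$ as well. In particular, $\|(1-B)^Nu\|_2=O(\hbar^N)$ for all $N$. By the spectral theorem, any bounded function of $B$ which is smooth near $1$ may be replaced, when applied to $u$, by its Taylor series at $1$. This gives
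$$
\|u\|^2-\|J_\hbar u\|^2=O(\hbar^\infty),\qquad\vartheta(B)u\sim\hat D^{-1}u,\quad\mbox{where }\hat D=\hat B^{1/2}.
$$
Hence $\Op u\sim t(\hat D^{-1}u)$ in $\CK$, and by Proposition \ref{TOEP},
$$
\Op u\circ\Op v\sim t(\hat D^{-1}u\bullet\hat D^{-1}v)\sim\Op(u\star_{\hat D}v).
$$
This is (\ref{STAR}) in $L^2$. Right-invariant vector fields are derivations of both $\star_\hbar$ and $\star_{\hat D}$. So the expansion may be differentiated, and Sobolev's lemma gives (ii).

Finally, $\Op u-t(u)$ has operator norm $O(\hbar)$. The operator norm of $k_\phi$ is the norm of $\phi$ in $C_0(S)\rtimes_\hbar S$, because the representations (\ref{REG}) attached to the points of $S$ are all equivalent. So (iii) follows from Theorem \ref{CSTAR}. \EPf

\begin{rmk}
{\rm A multiplicity argument already produces equivariant unitary quantization maps in \cite{BGNT1}, for groups whose von Neumann algebra is a type I factor. Lemma \ref{DIL} needs no such hypothesis, and it prescribes the semiclassical behaviour.}
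\end{rmk}

\begin{cor}\label{PROPER}
Let $S$ act properly on a manifold $M$. Formula (\ref{UDF}) defines an associative product on the space of all $u\in C^\infty(M)$ for which $x\mapsto u^x$ is a smooth map into $L^2(S)$. This space contains $C_c^\infty(M)$, and (\ref{STAR}) holds at each point. The product is invariant under all diffeomorphisms commuting with $S$.
\end{cor}
\Pf Since $u^{xg}$ is a left translate of $u^x$, the map $x\mapsto u^x$ is smooth with values in the smooth vectors of $\lambda$. Hence $u\star_\hbar v$ is smooth, and $(u\star_\hbar v)^x=u^x\star_\hbar v^x$. For $u\in C_c^\infty(M)$, properness shows that $u^x$ has compact support, locally uniformly in $x$. \EPf

\noindent The corollary applies to $M=G$ for every simply connected solvable pre-symplectic group, since its analytic subgroups are closed and simply connected. This includes all the groups of \cite{BBM}.

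\subsection{Pre-symplectic Lie groups}

In general the image of $S$ in $G$ is neither closed nor simply connected. The next construction covers this case too. Its price is a function space which depends on $\hbar$ and may contain unbounded functions.

\begin{thm}\label{ALL}
Every pre-symplectic Lie group $G$ has a strict universal deformation. It can be chosen so that each $\A_\hbar$, with complex conjugation, is a pre-$C^*$-algebra with a left-invariant norm $\|\cdot\|_\hbar$, the expansion (\ref{STAR}) also holds in this norm, and $\|u\|_\hbar\to\sup|u|$ for $u\in C_c^\infty(G)$.
\end{thm}
\Pf If $G$ is compact, then $\s$ is a compact Lie algebra. It is solvable by \cite{Chu}, hence Abelian, and we take Rieffel's product \cite{R1} on $C^\infty(G)$.

Let $G$ be non-compact, and take $A=C_0(G)$. Consider the pre-$C^*$-algebra
$$
\mathfrak A=C_c^\infty(S\times G)\oplus C_c^\infty(G)\subset(A\rtimes_\hbar S)\oplus A,
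$$
on which $G$ acts by left translations. Put $D=\frac12(3-B)B$ and $N=\lfloor\log_3(1/\hbar)\rfloor$. The expansion $\hat D$ of $D$ is as in Lemma \ref{BER}. Define equivariant $*$-preserving maps $\sigma:\mathfrak A\to C_c^\infty(G)$ and $\iota:C_c^\infty(G)\to\mathfrak A$ by
\begin{align*}
\sigma(\phi,f)&=\tfrac1{2\kappa}(3-B)\big((E*\phi*E)(e)\big)+f,\\
\iota(u)&=\Big(t\Big(\sum_{k<N}(1-D)^ku\Big),\ (1-D)^Nu\Big).
\end{align*}
Since $\sigma(t(u),0)=Du$, we have $\sigma\iota={\rm id}$. Since $\|1-D\|\le3$, we have $\sum_{k=m}^N\|(1-D)^ku\|=O(\hbar^{m-1})$ for each fixed $m$. So $\iota(u)\sim(t(\hat D^{-1}u),0)$. By Proposition \ref{TOEP},
\begin{equation}\label{IOTA}
\iota(u)\iota(v)\sim\iota(u\star_{\hat D}v),
\end{equation}
uniformly and in the $C^*$-norm. By Theorem \ref{CSTAR}, $\|\iota(u)\|\to\sup|u|$.

It remains to realize $\mathfrak A$ as a space of functions. Choose $h\in C(S\times G)$ whose left $G$-translates are dense for uniform convergence on compact sets. To obtain $h$, move the terms of a dense sequence in $C_c(S\times G)$ sufficiently far apart in $G$, and add them. For self-adjoint $z=(\phi,f)$, set
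$$
Rz(g)=\re\iint\phi(s)(gx)\,h(s,x)\dd s\dd x,
$$
and extend $R$ complex linearly. Then $R:\mathfrak A\to C^\infty(G)$ is equivariant and $*$-preserving, and $Rz$ is unbounded unless $\phi=0$. For $\delta>0$, put
$$
\Psi=\sigma+\delta R(1-\iota\sigma).
$$
Clearly $\Psi\iota={\rm id}$. If $\Psi z=0$, then $R(z-\iota\sigma z)$ is bounded, so the first component of $z-\iota\sigma z$ vanishes. It follows that $\sigma z=0$, and then that $z=0$. We may therefore transport the structure of $\mathfrak A$ to $\A_\hbar:=\Psi(\mathfrak A)\supset C_c^\infty(G)$.

For test functions,
$$
u\star_\hbar v=\sigma(\iota(u)\iota(v))+\delta R(1-\iota\sigma)(\iota(u)\iota(v)).
$$
Choose $\delta=\delta(\hbar)$ so small that the last term is at most $e^{-1/\hbar}\sup|u|\sup|v|$ on the ball of radius $1/\hbar$, whenever $u$ and $v$ are supported in that ball. Then (\ref{IOTA}) gives (\ref{STAR}) locally uniformly. Derivatives are handled by invariance, as before. \EPf

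\section{Examples without a Rieffel formula}

\subsection{Formulae which preserve smooth vectors}

The following definition is modelled on \cite{R1} and \cite{BG}. Condition (a) is the form which their oscillatory integrals take after integration by parts.

\begin{dfn}
A {\bf Rieffel formula} for $S$ assigns, to each action of $S$ on a $C^*$-algebra $A$, products $\star_\hbar$ on $A^\infty$ with the following properties.
\begin{enumerate}
\item[(a)] For each $\hbar$ and $D\in\Us$, there are finitely many $D_j,D_j'\in\Us$ and finite complex measures $\mu_j$, all independent of $A$, such that
$$
D(a\star_\hbar b)=\sum_j\int_{S\times S}\alpha_x(D_ja)\,\alpha_y(D_j'b)\dd\mu_j(x,y).
$$
\item[(b)] $(A^\infty,\star_\hbar)$ is an associative $*$-algebra with the original involution, and the original unit if there is one. It has a continuous $C^*$-norm $\|\cdot\|_\hbar$.
\item[(c)] $a\star_\hbar b=ab+\hbar\,C(a,b)+o(\hbar)$ in $A$, for a fixed $C\in\Us\otimes\Us$ whose skew-symmetric part is $\frac1{2i}\sum w^{jk}X_j\otimes X_k$.
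\end{enumerate}
\end{dfn}

We consider two groups $\R^2\rtimes_\rho\R^2$, with law $(l,q)(l',q')=(l+\rho(q)l',q+q')$. The first is unimodular and completely solvable:
$$
S_1:\qquad\rho(q)={\rm diag}(e^{q_1},e^{-q_1}),\qquad\pw=\partial_{q_1}\wedge\partial_{q_2}+\partial_{l_1}\wedge\partial_{l_2}.
$$
For the second, identify $\R^2$ with $\C$, and let $Y_z$ be the derivative in $l$ along $e^qz$:
$$
S_2:\qquad\rho(q)=e^q,\qquad\pw=\partial_{q_1}\wedge Y_1-\partial_{q_2}\wedge Y_i.
$$
This is the universal cover of the complex $ax+b$ group. Its symplectic form is ${\rm d}\re(e^{-q}{\rm d}l)$ up to sign, so it is elementary solvable in the sense of \cite{BBM}. Its twisting map is the complex $\sinh$, which is not a diffeomorphism.

\begin{thm}\label{NOGO}
Neither $S_1$ nor $S_2$ has a Rieffel formula.
\end{thm}

The rest of the section proves this. Suppose that one of the two groups has a Rieffel formula. Apply it to the bounded functions on which right translation is norm continuous. The smooth vectors form the Fr\'echet space $\CB$ of functions all of whose left-invariant derivatives are bounded. By (a), $\star=\star_\hbar$ is continuous on $\CB$ and left-invariant.

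A sequence {\bf converges boundedly} if it is bounded in $\CB$ and converges pointwise. Its derivatives then converge locally uniformly. By (a) and dominated convergence, $\star$ preserves bounded convergence.

Write $f_\xi(l,q)=f(q)e^{i\langle\xi,l\rangle}$, and let $M_\xi$ be the space of functions of this form in $\CB$. It contains $f_\xi$ for all $f\in C_c^\infty(\R^2)$. Invariance gives $M_\xi\star M_\eta\subset M_{\xi+\eta}$. We shall use the left translations $L_bu(l,q)=u(\rho(b)l,q+b)$ and the characters $\chi_\nu=e^{i\nu\cdot q}$. Every element of $M_0$ is a bounded limit of linear combinations of characters: cut off, periodize, and take Fej\'er means.

\begin{lem}\label{THETA}
Put $\beta(\nu)=\|\chi_\nu\|_\hbar$. The elements $V_\nu=\chi_\nu/\beta(\nu)$ are unitary, and there is a real skew-symmetric $2\times2$ matrix $\Theta=\Theta_\hbar$ such that
$$
V_\nu\star m\star\bar V_\nu=L_{\Theta\nu}m\qquad(m\in M_0).
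$$
Moreover, $\beta(\nu)^2\le C(1+|\nu|)^N\beta(2\nu)$ for some $C$ and $N$ depending on $\hbar$.
\end{lem}
\Pf By invariance, $\chi_\nu\star\chi_{\nu'}=\gamma(\nu,\nu')\chi_{\nu+\nu'}$. By (a), $\gamma$ is continuous and polynomially bounded. The products $\bar\chi_\nu\star\chi_\nu$ and $\chi_\nu\star\bar\chi_\nu$ are constants, so the $C^*$-identity shows that both equal $\beta(\nu)^2$. Thus $V_\nu$ is unitary, and $\beta(\nu)^2=|\gamma(\nu,\nu)|\beta(2\nu)$.

The group commutator of $V_\nu$ and $V_{\nu'}$ is a continuous alternating bicharacter, hence of the form $e^{i\nu'\cdot\Theta\nu}$. This proves the formula when $m$ is a character. The general case follows by bounded convergence. \EPf

\subsection{The completely solvable example}

Fix $0\ne f\in C_c^\infty(\R^2)$, and put $u=f_{(1,0)}$ and $v=f_{(0,1)}$. By (c), we may fix $\hbar$ so small that $u\star v\ne0$ and that some two characters do not commute. Then $\Theta$ is invertible.

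For $r>0$, put $b=(r,0)$ and $\nu=-\Theta^{-1}b=:r\nu_1$. The element $u_r=V_\nu\star L_bu\star\bar V_\nu$ lies in $M_{(e^r,0)}$. Lemma \ref{THETA} gives $\bar u_r\star u_r=\bar u\star u$, and hence $\|u_r\star v\|_\hbar=\|u\star v\|_\hbar$. Now consider
$$
z_r:=\chi_\nu\star L_bu\star\bar\chi_\nu\star v=\beta(\nu)^2\,u_r\star v\in M_{(e^r,1)}.
$$
Since $L_b$ preserves the seminorms of $\CB$, each seminorm of $z_r$ grows at most polynomially in $r$. The left-invariant operator $\partial_{l_1}\partial_{l_2}$ multiplies $z_r$ by $-e^r$. Therefore, for every $k$,
\begin{equation}\label{GROW}
e^{kr}\beta(r\nu_1)^2\|u\star v\|_\hbar=\|(\partial_{l_1}\partial_{l_2})^kz_r\|_\hbar\le C_k(1+r)^{N_k}.
\end{equation}
On the other hand, by Lemma \ref{THETA}, the numbers $s_j=-\log\beta(2^j\nu_1)$ satisfy $s_{j+1}\le2s_j+C(j+1)$. So $s_j\le K2^j$ for some $K$. For $k>2K$ and $r=2^j\to\infty$, this contradicts (\ref{GROW}). Hence $S_1$ has no Rieffel formula. \EPf

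\subsection{The elementary solvable example}

Here we take $\langle\xi,l\rangle=\re(\xi l)$, so that $L_bM_\xi=M_{e^b\xi}$. From now on, juxtaposition of elements of $\CB$ denotes their $\star$-product. Let $Z=\re(e^q)\partial_{q_1}+\im(e^q)\partial_{q_2}$. For $m\in M_0$, and $x=f_1$ with $f\in C_c^\infty(\C)$ real, one computes
\begin{equation}\label{BRA}
\{m,x\}=i\,Z(m)\cdot x,\qquad\{x,\bar x\}=-iZ(f^2).
\end{equation}

\begin{lem}
For small $\hbar$, one has $\Theta=0$. Thus $M_0$ is commutative.
\end{lem}
\Pf Let $M_\xi^1$ consist of the elements of $M_\xi$ whose left-invariant derivatives are all integrable in $q$. On $M_0^1$, put $\tau(m)=\int m\dd q$. By (a), $\bigoplus M^1_\xi$ is an ideal of $\bigoplus M_\xi$. Also by (a), for $y\in M^1_\xi$ the functionals $z\mapsto\tau(yz)$ and $z\mapsto\tau(zy)$ on $M_{-\xi}$ are continuous for bounded convergence. Lemma \ref{THETA} gives $\tau(V_\nu m)=\tau(mV_\nu)$, so $\tau$ is a trace on $M_0^1$.

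Suppose that $\Theta\ne0$. For $m\in M_0^1$, the integrals $\int_{|\nu|\le r}V_\nu m\bar V_\nu\dd\nu$ converge boundedly to the constant $\tau(m)/\det\Theta$. The same holds with $V_\nu$ and $\bar V_\nu$ exchanged. For $x,y\in M^1_1$, put $z_\nu=xV_\nu\bar y\in M_0^1$. Integrating the identity $\tau(z_\nu\bar z_\nu)=\tau(\bar z_\nu z_\nu)$ over $\nu$ gives
\begin{equation}\label{RATIO}
\tau(\bar yy)\,\tau(x\bar x)=\tau(\bar xx)\,\tau(y\bar y).
\end{equation}
Now let $x=f_1$ be as in (\ref{BRA}), with $\int f^2=1$. The function ${\bf x}(g)=(b\mapsto L_bx(g))$ takes values in $L^2(\C)\subset B(\C\oplus L^2(\C))$ and has bounded left-invariant derivatives. By (a), ${\bf x}^*\star{\bf x}$ is the constant $\tau(\bar xx)$. So (c), applied to ${\bf x}$, allows us to expand $\tau(\bar xx)$ under the integral sign, and likewise $\tau(x\bar x)$. Using (\ref{BRA}) and ${\rm div}Z=2\re e^q$, we get
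$$
\frac{\tau(x\bar x)}{\tau(\bar xx)}=1+2\hbar\int f^2\re(e^q)\dd q+o(\hbar).
$$
Two choices of $f$ with different values of this integral contradict (\ref{RATIO}) for small $\hbar$. \EPf

Fix such an $\hbar$. By a {\bf point} we mean a unital $*$-homomorphism $M_0\to\C$ which is continuous for bounded convergence.

\begin{lem}
The points separate the elements of $M_0$. If $\varepsilon$ is a point, then $b\mapsto\varepsilon_b:=\varepsilon\circ L_b$ is a bijection from $\C$ onto the set of points.
\end{lem}
\Pf Let $0\neq m\in M_0$. Since $1$ is a bounded limit of elements of $C_c^\infty(\C)$, we have $mm_0\ne0$ for some $m_0\in C_c^\infty(\C)$. The $C^*$-completion of $M_0$ is commutative, so it has a character $\varepsilon$ with $\varepsilon(m)\varepsilon(m_0)\ne0$. By (a), multiplication by $m_0$ turns bounded convergence in $M_0$ into convergence in $\CB$. Hence $\varepsilon=\varepsilon(\,\cdot\,m_0)/\varepsilon(m_0)$ is a point.

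If $\varepsilon'$ is another point, then $\nu\mapsto\varepsilon'(V_\nu)/\varepsilon(V_\nu)$ is a continuous unitary character. It equals $e^{i\nu\cdot b}$ for a unique $b$, and then $\varepsilon'=\varepsilon_b$. \EPf

The spaces $M_\xi$ now define a partial action on the points, in the manner familiar from Fell bundles \cite{Ex}. For $x,y\in M_\xi$ and $m,m'\in M_0$, the commutativity of $M_0$ gives
\begin{equation}\label{FELL}
(\bar ymy)(\bar ym'y)=(\bar yy)(\bar ymm'y),\qquad(\bar xmx)(\bar yy)=(\bar xx)(\bar ymy).
\end{equation}
Let $O_\xi$ be the set of $b$ such that $\varepsilon_b(\bar yy)\ne0$ for some $y\in M_\xi$. It is open, and it is non-empty because $\bar yy\ne0$ for $y\ne0$. By (\ref{FELL}), there is a unique map $\varphi_\xi:O_\xi\to\C$ such that
\begin{equation}\label{PART}
\varepsilon_b(\bar ymy)=\varepsilon_{\varphi_\xi(b)}(m)\,\varepsilon_b(\bar yy)\qquad(y\in M_\xi,\ m\in M_0).
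\end{equation}
Taking $m=V_\nu$ shows that $e^{i\nu\cdot\varphi_\xi}$ is continuous for every $\nu$. Hence $\varphi_\xi$ is continuous.

Applying (\ref{PART}) twice gives $\varphi_\eta\circ\varphi_\xi=\varphi_{\xi+\eta}$ wherever the left side is defined. Taking $m=y\bar y$ gives $\varphi_\xi(O_\xi)\subset O_{-\xi}$. Also $\varphi_0={\rm id}$. Put $O=\{\eta\,|\,0\in O_\eta\}$ and $d(\eta)=\varphi_\eta(0)$. Invariance under $L_b$ gives
$$
b\in O_\xi\iff e^b\xi\in O,\qquad\varphi_\xi(b)=b+d(e^b\xi).
$$
So $O\setminus\{0\}$ is open and non-empty, and $d$ is continuous on it. For $\eta,\eta'\in O$, the composition rules become
$$
d(\eta+e^{-d(\eta)}\eta')=d(\eta)+d(\eta'),\qquad d(-e^{d(\eta)}\eta)=-d(\eta),
$$
where the arguments on the left belong to $O$. In other words, the graph
$$
\Gamma:=\{(\eta,-d(\eta))\,|\,\eta\in O\}
$$
is a subgroup of $S_2$. It is locally closed near any point with $\eta\ne0$, so it is a closed Lie subgroup, of dimension two. Let $\mathfrak v$ be the intersection of its Lie algebra with the plane $\{q=0\}$. There are three cases.
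\begin{enumerate}
\item[(i)] If $\mathfrak v=0$, the Lie algebra contains an element $(l,2\pi i)$. Its exponential is $(0,2\pi i)$. This is impossible, since $\Gamma$ is a graph and contains $(0,0)$.
\item[(ii)] If $\mathfrak v$ is a line, it is stable under ${\rm Ad}\,\Gamma$. So $e^{d(\eta)}$ is real for all $\eta\in O$.
\item[(iii)] If $\mathfrak v$ is the whole plane, then $d=0$, again because $\Gamma$ is a graph.
\end{enumerate}
Thus $\im d$ takes values in $\pi\mathbb Z$. The unitary $V=V_{(0,2)}$ therefore satisfies $\varepsilon_{\varphi_\xi(b)}(V)=\varepsilon_b(V)$.

Let $y\in M_\xi$ and $z=Vy-yV$. Then
$$
\varepsilon_b(\bar zz)=2\varepsilon_b(\bar yy)-2\re\big(\overline{\varepsilon_b(V)}\,\varepsilon_b(\bar yVy)\big).
$$
This vanishes for $b\in O_\xi$ by (\ref{PART}), and for $b\notin O_\xi$ by (\ref{FELL}). So $\bar zz=0$, and $z=0$.

We have shown that $\chi_{(0,2)}$ commutes with $M_1$ for all small $\hbar$. But $\{\chi_{(0,2)},f_1\}\ne0$ for $f\neq0$, by (\ref{BRA}). This contradicts (c) and completes the proof of Theorem \ref{NOGO}. \EPf

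\begin{rmk}
{\rm A Rieffel formula for a direct product gives one for each factor, so there are counterexamples in every even dimension from four on. Theorems \ref{CSTAR} and \ref{HILB} apply to all of them. We have not determined which symplectic Lie groups do have a Rieffel formula.}
\end{rmk}

\end{document}
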